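# Kähler–Einstein fillings by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guedj, Kolev and Yeganefar proved that on every smooth bounded strongly pseudoconvex domain in $\mathbb C^n$ the equation $(dd^c\varphi)^n=e^{-\varphi}dV/\int e^{-\varphi}dV$ has a solution that is smooth up to the boundary and vanishes there. We give a short proof that uses no pluripotential theory, no Moser–Trudinger or exponential integrability inequality, and no existence theorem for Monge–Ampère equations. Put $M=\max|\varphi|$. The maximum principle gives $\max|\nabla\varphi|\le C(1+M)e^{7M/8}$. Since the total mass is one, Stokes' theorem gives $\max|\nabla \varphi|\ge c\,e^{9M/10}$ when $M$ is large. Hence $M$ is bounded. We also prove the second-order estimates in full, and conclude with the Leray–Schauder theorem.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$, $n\ge1$, be a bounded strongly pseudoconvex domain with smooth boundary, and let $dV$ be Lebesgue measure. As in [GKY], we normalize $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$, so that
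$$(dd^cu)^n=n!\,(2/\pi)^n\det(u_{i\bar j})\,dV .$$

**Theorem.** *For every real $g\in C^\infty(\overline\Omega)$ there is a function $\varphi\in C^\infty(\overline\Omega)$, strictly plurisubharmonic on $\overline\Omega$, such that*
$$(dd^c\varphi)^n=\frac{e^{g-\varphi}\,dV}{\int_\Omega e^{g-\varphi}\,dV}\quad\text{in }\Omega,\qquad \varphi=0\quad\text{on }\partial\Omega .$$

The case $g=0$ is the main theorem of Guedj, Kolev and Yeganefar [GKY, Theorem 1]. In that case $dd^c\varphi$ is a Kähler–Einstein metric with positive Einstein constant, and its restriction to the Levi distribution is conformal to the Levi form. The extension to other volume forms is mentioned in a remark in [GKY].

### Previous proofs

The proof in [GKY] iterates the inverse Monge–Ampère operator provided by Caffarelli, Kohn, Nirenberg and Spruck [CKNS]. A volume–capacity inequality yields a Moser–Trudinger inequality. Together with a functional that is monotone along the iteration, this bounds the energy of the iterates. Compactness in a finite-energy class, the uniform Skoda theorem and Kołodziej's estimate [Ko] then bound their sup norms. Higher estimates come from the Aubin–Yau inequality, the boundary estimates of [CKNS], a blow-up argument and Evans–Krylov theory.

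Two other approaches give continuous weak solutions, with $e^{-\gamma\varphi}$ in place of $e^{-\varphi}$.

- Berman and Berndtsson [BB] treat $0<\gamma<2(n+1)$ by a variational method based on a quasi-sharp Moser–Trudinger inequality.
- Cegrell [Ce] treats $0<\gamma<2n$ with Schauder's fixed point theorem. This is the shortest earlier existence argument that I know. It rests on the theory of his energy classes, the exponential integrability theorem of [ACKPZ], and an $L^2$–$L^\infty$ stability theorem.

In both approaches, smoothness requires a further argument. One can use the iteration of [GKY], which Guedj and Trusiani [GTr] also use near log terminal singularities. On the ball, Deng, Wang, Wang and Zhou [DWWZ] instead smooth weak solutions by a Monge–Ampère flow. Wang, Wang and Zhou [WWZ] gave a PDE proof of a Moser–Trudinger inequality, using a descending flow and Sobolev and Brezis–Merle estimates.

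### What is new

The contribution of this paper is the proof. The earlier existence proofs first establish integrability of $e^{-\varphi}$, and then apply an $L^\infty$ estimate for equations with $L^p$ density. We need neither step. Three elementary lemmas in Section 3 bound the solution and its gradient simultaneously.

We apply these lemmas along the path of equations considered in [GKY, §6.1]. The continuity method was abandoned there because openness could not be proved. The Leray–Schauder theorem does not require openness.

Section 4 proves the second-order estimates with a single global barrier in place of the usual local construction. As a result, not even the existence theorem of [CKNS] needs to be quoted. We do not address uniqueness or the larger range of $\gamma$.

Several ingredients have classical sources. The test function in Lemma 1 is of the type used in Błocki's gradient estimate [Bł]; what matters here is the small explicit exponent. The gluing in Lemma 3 is the smooth case of the Bedford–Taylor comparison argument [BT], and the lemma is a quantitative form of the familiar fact that Monge–Ampère mass bounds Lelong numbers. Section 4 follows the general scheme of [CKNS] and [Gu], including the use of a quadratic term in the barrier. Topological methods for non-monotone Monge–Ampère equations appear in [Gu] and [Ce].

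## 2. Tools and notation

Besides the maximum principle, Stokes' theorem and the inverse function theorem, we use the following textbook results. All function spaces are taken over $\overline\Omega$, and $0<\alpha<1$.

**(LS) Leray–Schauder** [GT, Theorem 11.3]. Let $T$ be a continuous self-map of a Banach space that sends bounded sets to relatively compact sets. If the set of all $v$ with $v=tT(v)$ for some $t\in[0,1]$ is bounded, then $T$ has a fixed point.

**(S1) Linear Schauder theory** [GT, Theorems 6.14 and 6.19]. A uniformly elliptic operator $\sum a^{pq}\partial_{x_p}\partial_{x_q}$ with $C^{2,\alpha}$ coefficients is an isomorphism from $\{f\in C^{4,\alpha}:f|_{\partial\Omega}=0\}$ onto $C^{2,\alpha}$.

For the next two statements, let $F$ be a smooth, concave, elliptic function on an open convex set of real symmetric matrices, and let $\mathcal K$ be a compact subset of that set. Suppose that $F(D^2u)=G$, that $D^2u$ takes values in $\mathcal K$, and that $u|_{\partial\Omega}=0$.

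**(S2) Schauder bootstrap** [GT, Chapter 6 and Lemma 17.16]. If $u\in C^{2,\alpha}$ and $G\in C^{m,\alpha}$ with $m\geq1$, then $u\in C^{m+2,\alpha}$. Its norm is bounded in terms of $\Omega,F,\mathcal K,m,\alpha$, $\|u\|_{C^{2,\alpha}}$ and $\|G\|_{C^{m,\alpha}}$.

**(EK) Evans–Krylov estimate up to the boundary** ([Kr]; [GT, §17.8]). If $u\in C^4$, then $\|u\|_{C^{2,\alpha}}\le C$ for some $\alpha$ and $C$ depending only on $\Omega,F,\mathcal K$ and a bound for $\|G\|_{C^2}$.

We apply these to $F(D^2u)=\log\det(u_{i\bar j})$, which is smooth, concave and elliptic where $(u_{i\bar j})>0$.

Subscripts denote derivatives: $u_k=\partial u/\partial z_k$, $u_{\bar k}=\partial u/\partial\bar z_k$, and $u_\xi$ is the derivative along a constant real vector $\xi$. The real gradient and Hessian are $\nabla u$ and $D^2u$. By strong pseudoconvexity we can fix a smooth defining function $\rho$ with
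$$\rho<0\text{ in }\Omega,\qquad \rho=0\text{ and }d\rho\ne0\text{ on }\partial\Omega,\qquad(\rho_{i\bar j})\ge I\text{ on }\overline\Omega .$$

For real $g\in C^3$ and $t\in[0,1]$, consider the problem
$$(dd^cu)^n=\frac{e^{g-tu}\,dV}{\int_\Omega e^{g-tu}\,dV},\qquad u|_{\partial\Omega}=0. \tag{$E_{t,g}$}$$
By a *solution* we mean a function $u\in C^4$ that satisfies $(E_{t,g})$ and has $(u_{i\bar j})>0$ on $\overline\Omega$.

**Proposition.** *For each $K>0$ there are $C>0$ and $\alpha\in(0,1)$, depending only on $\Omega$ and $K$, with the following property. If $\|g\|_{C^3}\le K$ and $t\in[0,1]$, then every solution of $(E_{t,g})$ satisfies*
$$\|u\|_{C^{4,\alpha}}\le C,\qquad (u_{i\bar j})\ge C^{-1}I .$$

In Sections 3 and 4 we fix such a solution $u$. All constants, including those implicit in $O(\cdot)$, depend only on $\Omega$, $\rho$ and $K$. Put
$$M=\max_{\overline\Omega}|u|,\qquad P=\max_{\overline\Omega}|\nabla u| .$$
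Since $u$ is subharmonic, $-M\le u\le0$. The equation says that $G:=\log\det(u_{i\bar j})$ differs from $g-tu$ by a number independent of $z$. It also gives
$$\int_\Omega(dd^cu)^n=1,\qquad C_0^{-1}e^{-M}\le\det(u_{i\bar j})\le C_0e^{M}. \tag{1}$$

Define $u^{i\bar j}$ by $\sum_j u^{i\bar j}u_{k\bar j}=\delta_{ik}$, and set $Lf=\sum u^{i\bar j}f_{i\bar j}$. This is a real elliptic operator. Differentiating the definition of $G$ and using the concavity of $\log\det$, we obtain
$$Lu=n,\qquad Lu_k=G_k=g_k-tu_k,\qquad Lu_{\xi\xi}\ge G_{\xi\xi}=g_{\xi\xi}-tu_{\xi\xi}. \tag{2}$$

## 3. The uniform and gradient estimates

**Lemma 1.** $\displaystyle P\le Ce^{3M/8}\Big(1+\max_{\partial\Omega}|\nabla u|\Big)$.

*Proof.* Let $a=3/8$ and fix $k$. Suppose that $|u_k|e^{au}$ attains a positive maximum at an interior point. Near that point choose a branch of $\log u_k$, and put
$$H=\operatorname{Re}\log u_k+au=\tfrac12\log(u_ku_{\bar k})+au .$$
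At the maximum point,
$$0=\frac{2H_k}{u_k}=\frac{u_{kk}}{u_k^2}+\frac{u_{k\bar k}}{|u_k|^2}+2a .$$
Since $u_{k\bar k}>0$, this gives $-\operatorname{Re}(u_{kk}/u_k^2)\ge2a$. By (2) and the identity $\sum_{i,j}u^{i\bar j}u_{ki}u_{k\bar j}=u_{kk}$, we have
$$L\log u_k=\frac{g_k}{u_k}-t-\frac{u_{kk}}{u_k^2}.$$
Therefore, at the maximum point,
$$0\ge LH\ge-\frac{|g_k|}{|u_k|}-t+(n+2)a\ge\frac18-\frac{|g_k|}{|u_k|},$$
so $|u_k|e^{au}\le|u_k|\le8|g_k|$ there.

Allowing also for a maximum on the boundary, we conclude that
$$|u_k|e^{au}\le8\max_{\overline\Omega}|g_k|+\max_{\partial\Omega}|u_k|\quad\text{on }\overline\Omega .$$
The lemma follows because $e^{-au}\le e^{3M/8}$. ∎

**Lemma 2.** $\displaystyle\max_{\partial\Omega}|\nabla u|\le C(1+M)e^{M/2}$.

*Proof.* Choose $\eta\in(0,1)$ so that $\sum|\rho_k|^2\ge\eta$ at the points of $\overline\Omega$ where $\rho\ge-\eta$. Fix $A_0\ge1/\eta$ with $\eta A_0^2>C_0$, and put
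$$A=A_0e^{M/2},\qquad v=2(1+M)(e^{A\rho}-1).$$

We claim that $v\le u$. Otherwise $v-u$ has a positive maximum at an interior point. There $v>-M$, so $e^{A\rho}>1/2$, and hence $\rho>-1/A\ge-\eta$. At that point,
$$(u_{i\bar j})\ge(v_{i\bar j})=2(1+M)e^{A\rho}A\,(\rho_{i\bar j}+A\rho_i\rho_{\bar j})\ge A\,(\delta_{ij}+A\rho_i\rho_{\bar j}).$$
Taking determinants gives
$$\det(u_{i\bar j})\ge A^n(1+A\eta)\ge\eta A^2>C_0e^M,$$
which contradicts (1).

Thus $v\le u\le0$, with equality on $\partial\Omega$. Hence $|\nabla u|\le|\nabla v|=2(1+M)A|\nabla\rho|$ on $\partial\Omega$. ∎

The next lemma goes in the opposite direction. From the equation it uses only that the total mass is one.

**Lemma 3.** *If $D$ is the diameter of $\Omega$, then $M\le3+\frac59\log(1+D^2P^2)$.*

*Proof.* Suppose not. Translate so that $u(0)=-M$. Since $M>3$, the distance from $0$ to $\partial\Omega$ is at least $M/P>3/P$. So the closed ball $B=\{|z|\le3/P\}$ lies in $\Omega$, and $u\le3-M$ on $B$.

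Consider the strictly plurisubharmonic function
$$v(z)=\frac59\log\frac{1+P^2|z|^2}{1+P^2D^2}.$$
On $\partial\Omega$ we have $|z|<D$, so $v<0=u$. On $B$ our assumption gives $v>3-M\ge u$.

The complex Hessian of $\log(1+|z|^2)$ has determinant $(1+|z|^2)^{-n-1}$. Integrating in polar coordinates with $s=P^2|z|^2$, we find
$$\int_B(dd^cv)^n=\Big(\frac{10}9\Big)^n\int_0^9\frac{ns^{n-1}\,ds}{(1+s)^{n+1}}=\Big(\frac{10}9\Big)^n\Big(\frac9{10}\Big)^n=1 .$$

Let $\delta=\min_B(v-u)>0$. Choose a smooth convex function $\chi$ on $\mathbb R$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[\delta,\infty)$. Put $w=u+\chi(v-u)$. Since $0\le\chi'\le1$, the matrix
$$w_{i\bar j}=(1-\chi')u_{i\bar j}+\chi'v_{i\bar j}+\chi''\,(v-u)_i(v-u)_{\bar j}$$
is positive definite. Moreover $w=u$ near $\partial\Omega$, and $w-v$ is constant on $B$. Applying Stokes' theorem to $(dd^cw)^n=d\big(d^cw\wedge(dd^cw)^{n-1}\big)$, and likewise for $u$, we obtain
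$$1=\int_\Omega(dd^cu)^n=\int_\Omega(dd^cw)^n>\int_B(dd^cw)^n=\int_B(dd^cv)^n=1 .$$
This is a contradiction. ∎

Lemmas 1 and 2 give $P\le C(1+M)e^{7M/8}$. Substituting this in Lemma 3 yields
$$M\le C+\frac{10}9\log(1+M)+\frac{35}{36}M .$$
Hence $M$ is bounded, and then so is $P$. By (1) and (2), we have proved
$$|u|+|\nabla u|+|G|+|\nabla G|\le C\quad\text{on }\overline\Omega. \tag{3}$$

## 4. Second derivatives

Let $\tau=\sum u^{i\bar i}$. Then $L\rho\ge\tau$. By the arithmetic–geometric mean inequality and (3), $\tau\ge ne^{-G/n}\ge C^{-1}$. In particular, bounded quantities are $O(\tau)$.

For complex-valued functions $f$ and $h$, put
$$\langle f,h\rangle=\sum u^{i\bar j}f_i\,\overline{h_j}.$$
At each point this is a positive semidefinite Hermitian form, and
$$L(f\bar h)=\bar h\,Lf+f\,\overline{Lh}+\langle f,h\rangle+\langle\bar h,\bar f\rangle,\qquad\langle f,u_{\bar m}\rangle=f_m. \tag{4}$$

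**Lemma 4.** *$|D^2u|\le C$ on $\partial\Omega$.*

*Proof. Step 1: a global barrier.* Fix functions $b^{kl}\in C^\infty(\overline\Omega)$ that equal $\rho_k\rho_l/\sum_m|\rho_m|^2$ near $\partial\Omega$, and put
$$h^k=u_k-\sum_lb^{kl}u_{\bar l}. \tag{5}$$
These functions are bounded by (3). They vanish on $\partial\Omega$, because there $du=\sigma\,d\rho$ for a real function $\sigma$.

By (2), (3) and (4),
$$Lh^k=G_k-\sum_l\Big(u_{\bar l}\,Lb^{kl}+b^{kl}G_{\bar l}+\langle b^{kl},u_l\rangle+(b^{kl})_{\bar l}\Big)=-\sum_l\langle b^{kl},u_l\rangle+O(\tau).$$
Substituting $u_l=h^l+\sum_mb^{lm}u_{\bar m}$ and using (4) again gives
$$\langle b^{kl},u_l\rangle=\langle b^{kl},h^l\rangle+\sum_m\Big(\overline{b^{lm}}\,(b^{kl})_m+u_m\langle b^{kl},b^{lm}\rangle\Big)=\langle b^{kl},h^l\rangle+O(\tau).$$
Put $Q=\sum_l\langle h^l,h^l\rangle$. By the Cauchy–Schwarz inequality,
$$|Lh^k|\le C\big(\tau+\sqrt{\tau Q}\big).$$

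Fix $k$ and a complex number $\theta$ with $|\theta|=1$, and let
$$w=\operatorname{Re}(\theta h^k)+\sum_l|h^l|^2 .$$
By (4) and the boundedness of the $h^l$,
$$Lw\ge Q-C\big(\tau+\sqrt{\tau Q}\big)\ge-C_1\tau .$$
Thus $L(w+C_1\rho)\ge0$ in $\Omega$, and $w+C_1\rho=0$ on $\partial\Omega$. The maximum principle gives $\operatorname{Re}(\theta h^k)\le w\le C_1|\rho|$. As $\theta$ is arbitrary, $|h^k|\le C_1|\rho|$. Hence $|\nabla h^k|\le C$ on $\partial\Omega$. Differentiating (5), we obtain on $\partial\Omega$
$$u_{k\bar j}=\sum_lb^{kl}u_{\bar l\bar j}+O(1),\qquad u_{kj}=\sum_lb^{kl}u_{j\bar l}+O(1). \tag{6}$$

*Step 2: a lower bound in complex tangential directions.* By (3) there is a constant $\varepsilon>0$ with $\det(\varepsilon\rho_{i\bar j})<\det(u_{i\bar j})$ on $\overline\Omega$. Then $u-\varepsilon\rho$ has no interior maximum. So $u\le\varepsilon\rho$, and therefore $\sigma\ge\varepsilon$.

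Fix $p\in\partial\Omega$. The function $u-\sigma(p)\rho$ vanishes on $\partial\Omega$ and has zero gradient at $p$. Its real Hessian at $p$ therefore vanishes on $T_p\partial\Omega$. Consequently, on the complex tangent space $H_p=\{\zeta:\sum\zeta_k\rho_k(p)=0\}$,
$$(u_{i\bar j})|_{H_p}=\sigma(p)\,(\rho_{i\bar j})|_{H_p}\ge\varepsilon I. \tag{7}$$

*Step 3: the full Hessian.* For $\zeta\in H_p$ we have $\sum_k\zeta_kb^{kl}(p)=0$. The first relation in (6) then gives $|\sum_k\zeta_ku_{k\bar j}(p)|\le C|\zeta|$ for every $j$.

Write the Hermitian form $(u_{i\bar j}(p))$ in an orthonormal basis whose first $n-1$ vectors span $H_p$. We have just shown that all its entries are bounded, except possibly the last diagonal entry $\lambda>0$. Expanding the determinant and using (7),
$$e^{G(p)}=\lambda\,\det\big((u_{i\bar j})|_{H_p}\big)+O(1)\ge\varepsilon^{n-1}\lambda-C .$$
(For $n=1$ the empty determinant is $1$.) Hence $\lambda\le C$, and all the $u_{i\bar j}(p)$ are bounded. The second relation in (6) now bounds all the $u_{kj}(p)$. ∎

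**Lemma 5.** *$|D^2u|\le C$ on $\overline\Omega$.*

*Proof.* Let $\Lambda(z)>0$ be the operator norm of $D^2u(z)$, and let $J$ be multiplication by $\sqrt{-1}$. For a real unit vector $\xi$ with complex coordinates $\zeta_1,\dots,\zeta_n$,
$$u_{\xi\xi}+u_{J\xi\,J\xi}=4\sum u_{i\bar j}\zeta_i\bar\zeta_j>0. \tag{8}$$
So the eigenvalues of $(u_{i\bar j})$ are at most $\Lambda/2$, and $\langle f,f\rangle\ge|\nabla f|^2/(2\Lambda)$ for real $f$. Summing over the real coordinates $x_1,\dots,x_{2n}$ and using (3), we get
$$L|\nabla u|^2=2\nabla u\cdot\nabla G+2\sum_q\langle u_{x_q},u_{x_q}\rangle\ge-C+\frac1\Lambda\sum_q|\nabla u_{x_q}|^2\ge\Lambda-C .$$
By (2), $Lu_{\xi\xi}\ge-\Lambda-C$. Hence
$$L\big(u_{\xi\xi}+2|\nabla u|^2\big)\ge\Lambda-C .$$

It follows that $\Lambda\le C$ at a maximum point of $u_{\xi\xi}+2|\nabla u|^2$: by this inequality if the point is interior, and by Lemma 4 if it lies on the boundary. Together with (3), this gives $u_{\xi\xi}\le C$ on $\overline\Omega$ for every unit vector $\xi$. By (8), also $u_{\xi\xi}\ge-u_{J\xi\,J\xi}\ge-C$. ∎

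*Proof of the Proposition.* The eigenvalues of $(u_{i\bar j})$ are bounded above by Lemma 5. Their product $e^G$ is bounded below by (3). Hence $(u_{i\bar j})\ge C^{-1}I$, and $D^2u$ takes values in a fixed compact subset of the domain of $F$.

Since $\nabla G=\nabla g-t\nabla u$, we also have $\|G\|_{C^2}\le C$. So (EK) gives $\|u\|_{C^{2,\alpha}}\le C$. Then $\|G\|_{C^{2,\alpha}}\le C$, and (S2) gives $\|u\|_{C^{4,\alpha}}\le C$. ∎

## 5. Proof of the Theorem

Let $X$ be the Banach space of real functions in $C^3(\overline\Omega)$.

*Step 1: the solution operator for $t=0$.* We claim that $(E_{0,f})$ has a unique solution $S(f)$ for every $f\in X$. The difference of two solutions vanishes on $\partial\Omega$ and satisfies a homogeneous linear elliptic equation without lower-order terms. So uniqueness follows from the maximum principle.

Let $Y\subset X$ be the set of $f$ for which a solution exists. Up to multiplying $u$ by a positive constant, $(E_{0,f})$ is the problem
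$$\log\det(u_{i\bar j})=f,\qquad u|_{\partial\Omega}=0 .$$

- $Y$ is nonempty, since it contains $\log\det(\rho_{i\bar j})$.
- $Y$ is open. A solution lies in $C^{4,1/2}$ by (S2), and the linearization $L$ is invertible by (S1). The inverse function theorem therefore solves the problem for all right-hand sides near $f$ in $C^{2,1/2}$.
- $Y$ is closed, by the Proposition and the Arzelà–Ascoli theorem.

Thus $Y=X$, which proves the claim.

By the Proposition, $S$ sends bounded subsets of $X$ to relatively compact subsets of $C^4\subset X$. If $f_\nu\to f$ in $X$, then every $C^4$ cluster point of the sequence $S(f_\nu)$ is a solution of $(E_{0,f})$, and so equals $S(f)$. Hence $S:X\to X$ is also continuous.

*Step 2: the fixed point.* Given $g\in C^\infty(\overline\Omega)$, define $T:X\to X$ by
$$T(v)=S(g-v).$$
By Step 1, $T$ is continuous and sends bounded sets to relatively compact sets.

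Suppose that $v=tT(v)$ with $t\in[0,1]$. Then $u=T(v)$ satisfies $u=S(g-tu)$, which says that $u$ is a solution of $(E_{t,g})$. By the Proposition,
$$\|v\|_{C^3}\le\|u\|_{C^3}\le C,$$
with $C$ independent of $t$ and $v$. By (LS), $T$ has a fixed point $\varphi$.

This fixed point is a solution of $(E_{1,g})$. Thus it is strictly plurisubharmonic on $\overline\Omega$, vanishes on $\partial\Omega$, and satisfies the equation of the Theorem. Finally, $\log\det(\varphi_{i\bar j})=g-\varphi+\text{const}$, so repeated application of (S2) gives $\varphi\in C^\infty(\overline\Omega)$. ∎

For $g=0$ the geometric statement [GKY, Corollary 2] follows at once. The metric $\omega=dd^c\varphi$ satisfies $\operatorname{Ric}(\omega)=-\pi\,dd^c\log\det(\varphi_{i\bar j})=\pi\omega$, and by (7) its restriction to the Levi distribution is conformal to the Levi form.
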